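\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{\bf Optimisation of stochastic heat engines with limited force: an explicit solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Overdamped stochastic heat engines whose mean squared force never exceeds $\gamma M$ are analysed, where $\gamma$ is the drag coefficient. The best dimension-independent bound on their power is obtained at every temperature ratio, together with the power--efficiency front from maximum power to the Carnot limit. The bound holds for arbitrary potentials and periods, and is approached by a class of engines with explicit solution. For large $T_h/T_c$ it equals $M[\sqrt{\frac12\ln(T_h/T_c)}-1+o(1)]$, whereas earlier bounds grow as a power of $T_h/T_c$. One particle on the half-line reaches this growth to within a factor $\sqrt2$. Two-isotherm engines that minimise irreversible work deliver at most $M(1-\sqrt{T_c/T_h})^2/4$, which is always below the bound.
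\end{abstract}

\end{frontmatter}

\section{Introduction}

How much power a small engine can draw from two baths at temperatures $T_h>T_c$ is a basic question of stochastic thermodynamics \cite{Sekimoto,Seifert}. The Carnot efficiency $\eta_C=1-T_c/T_h$ ordinarily requires vanishing power, so much attention has gone to the efficiency at maximum power $\eta_{\rm EMP}$ \cite{CA,SS,Esposito}. Exact optimisations are known for harmonic and log-harmonic traps \cite{SS,Holubec}. Zhang \cite{Zhang} solved a family of engines on the half-line, minimised their irreversible work, and found $\eta_C/2\le\eta_{\rm EMP}\le\eta_C/(2-\eta_C)$. For general densities, the least irreversible work between given end states follows from optimal transport \cite{Aurell,Zhang2}.

In these optimisations the end states of the isotherms are prescribed. If they are also varied, the power is unbounded, because a narrower density can be cycled faster by a stronger force. A maximum power therefore exists only relative to a limit on the driving. Limits on the amplitude of a potential of fixed shape were studied in \cite{Ye}. For potentials of arbitrary shape, Fu, Taghvaei, Chen and Georgiou \cite{Fu} proposed a limit on the mean squared force, which is the setting of this study.

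The density $p(x,t)$ of the engine in a potential $V(x,t)$ obeys
\begin{equation}\label{FP}
\gamma\,\partial_tp=\nabla\cdot(p\nabla V+k_BT\nabla p).
\end{equation}
Here $x\in\mathbb R^d$, or $x\ge0$ with a reflecting boundary. The dimension $d$ is arbitrary, so interacting particles are included. The limit is
\begin{equation}\label{limit}
\frac1\gamma\int|\nabla V|^2p\,dx\le M\qquad\text{at all times.}
\end{equation}
For Carnot-like cycles, Ref.~\cite{Fu} gives the upper bound $P\le M(T_h/T_c-1)/8$, and varying temperatures are treated in \cite{Fu2}. A better bound follows by completing a square in the current--dissipation inequality of \cite{Shiraishi,DS} (see Section~\ref{sec3}):
\begin{equation}\label{old}
P\le M\,\frac{(1-\sqrt r)^2}{4\sqrt r},\qquad r:=T_c/T_h .
\end{equation}
Recently, anharmonic traps were found to outperform harmonic ones under a limit of this type in a different machine, the Brownian gyrator \cite{ZX}. To our knowledge, the optimal bound under Eq.~(\ref{limit}) has not been determined.

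We determine it here. For $T_h/T_c\le400$, the supremum of the power over all engines and dimensions is $M(1-a)^2/(4a)$, where $a\in(r,1)$ solves
\begin{equation}\label{main}
\frac{(1-a)^2}{a}=\frac{1+r}{2}\left[(1-r)\ln\frac ar-\frac{(1-a)(a-r)}{a}\right].
\end{equation}
The general solution covers every ratio and gives the power--efficiency front as well. Section~\ref{sec2} constructs the engines, Section~\ref{sec3} proves that no engine does better, and Section~\ref{sec4} derives the consequences.

We use units with $k_B=T_h=\gamma=M=1$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(p)$, and put
\[
F=\nabla V,\qquad s=-\nabla\ln p,\qquad v=Ts-F,\qquad I=\|s\|^2 .
\]
Thus $v$ is the local velocity, $I$ is the Fisher information, and Eq.~(\ref{limit}) reads $\|F\|\le1$. The heat uptake and the entropy $S=-\int p\ln p\,dx$ satisfy
\begin{equation}\label{rates}
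\dot S=\langle s,v\rangle,\qquad \dot Q=\langle F,v\rangle=T\dot S-\|v\|^2 .
\end{equation}

An {\it engine} is a periodic solution of Eq.~(\ref{FP}) with $\|F\|\le1$, in which $T$ switches finitely often per period between $1$ and $r$. As in \cite{SS,Zhang}, $T$ and $V$ may jump without heat exchange. We make the usual regularity assumptions: $p$ is piecewise smooth in time, has finite second moment and bounded $I$, and decays enough to allow differentiation under the integral and integration by parts. Let $t_{h/c}$ be the total time spent with each bath and $Q_{h/c}$ the heat taken from it. With $J_{h/c}=Q_{h/c}/(t_h+t_c)$, the power is $P=J_h+J_c$ and the efficiency is $\eta=P/J_h$.

The dilation $x\to\lambda x$, $t\to\lambda^2t$ leaves $Q_h$ and $Q_c$ unchanged and divides both $P$ and $\|F\|^2$ by $\lambda^2$. In a limiting construction it is therefore enough to achieve $\|F\|\le1+o(1)$.

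\section{Layered engines with explicit solution}\label{sec2}

Let $g_u$ be the centred Gaussian density with variance $2u$ in each coordinate. For a density $\rho$, write $S_u$ and $I_u$ for the entropy and Fisher information of $g_u*\rho$. It is classical \cite{Stam,Blachman} that $\partial_uS_u=I_u$, that $I_u$ is continuous and nonincreasing, and that $I_u\le d/(2u)$.

For any function $\kappa(t)$, the choice
\begin{equation}\label{class}
p=g_{u(t)}*\rho,\qquad V=-\kappa(t)\ln p,\qquad \dot u=T-\kappa,\qquad u\ge0,
\end{equation}
solves Eq.~(\ref{FP}), because both sides equal $(T-\kappa)\nabla^2p$. For this solution
\begin{equation}\label{classrates}
\|F\|^2=\kappa^2I_u,\qquad \dot Q=\kappa(T-\kappa)I_u .
\end{equation}
We call $u$ the clock of the system. For independent systems the quantities in Eq.~(\ref{classrates}) add.

We need systems whose Fisher information stays constant and then drops abruptly. Such a system can be held at the end of its expansion with almost no force. This threshold behaviour is a known property of good error-correcting codes \cite{Merhav,Reeves}, and we include a proof of the form required.

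\begin{lemma}
Let $0<\epsilon<1$. For every sufficiently large $A$ there is a finite Gaussian mixture $\rho$, in some dimension $d$, such that
\[
I_u\le A\quad(u\ge0),\qquad I_u\ge(1-\epsilon)A\quad(u\le1-\epsilon),\qquad I_1\le\epsilon A .
\]
\end{lemma}

\begin{proof}
Put $\sigma_u^2=4/\epsilon+2u$, $d=\lfloor4A/\epsilon\rfloor$, $E=8/\epsilon^2$ and $u_*=1-\epsilon/2$. Shannon's coding theorem for the Gaussian channel \cite[Ch.~9]{CT} provides finite sets $\mathcal C_d\subset\{|x|^2\le dE\}$ with
\[
\ln|\mathcal C_d|=\tfrac d2\ln(1+E/\sigma_{u_*}^2)+o(d),
\]
whose points can be recovered with vanishing error probability after adding Gaussian noise of variance $\sigma_{u_*}^2$. Let $\rho$ be the equal-weight mixture of Gaussians of variance $\sigma_0^2$ centred on $\mathcal C_d$. Convexity of the Fisher information gives $I_u\le d/\sigma_0^2\le A$.

By Fano's inequality, the conditional entropy of the centre given the noisy point is $o(d)$ for all $u\le u_*$. Hence
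\[
S_u=\ln|\mathcal C_d|+\tfrac d2\ln(2\pi e\sigma_u^2)+o(d),\qquad u\le u_* .
\]
The Gaussian maximum-entropy bound gives $S_1\le\frac d2\ln[2\pi e(E+\sigma_1^2)]$. Since $I_u$ is nonincreasing,
\begin{align*}
I_{1-\epsilon}&\ge\frac2\epsilon(S_{u_*}-S_{1-\epsilon})\ge\frac d{\sigma_1^2}+o(d)=\frac A{1+\epsilon/2}+o(A),\\
I_1&\le\frac2\epsilon(S_1-S_{u_*})\le\frac dE+o(d)\le\frac{\epsilon A}2+o(A).\qedhere
\end{align*}
\end{proof}

The engine will consist of many such systems, called layers, each with its own $\kappa$. To treat power and efficiency together, we maximise $qJ_h+J_c$ for a fixed weight $q\in(r,2-r)$. The power corresponds to $q=1$.

\paragraph{The profile}
Put $\beta=r/q$. For $\beta\le b\le a\le1$ define
\[
z(\vartheta)=\frac{(1+\vartheta)^2}{2\vartheta},\qquad
Y(\vartheta)=\frac1{4\vartheta^2}+\frac1{2a}+\frac14-\frac12\ln\frac a\vartheta .
\]
Then $Y(a)=(1+a)^2/(4a^2)$ and $Y'(\vartheta)=-(1-\vartheta^2)/(2\vartheta^3)$. Let $\theta(y)$ be the nonincreasing function that equals $a$ for $y\le Y(a)$, equals $b$ for $y\ge Y(b)$, and is the inverse of $Y$ in between. For $b\le\vartheta\le a$,
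\begin{equation}\label{id}
\int_0^{Y(\vartheta)}\theta\,dy=z(\vartheta)-\frac{z(a)}2,\qquad
\int_0^{Y(\vartheta)}(1+\theta)^2dy=z(\vartheta)^2 .
\end{equation}
Both identities hold at $\vartheta=a$, and their two sides have equal derivatives. The moments $m_k=\int_0^{Y(b)}\theta^kdy$ are
\begin{equation}\label{mom}
m_0=Y(b),\qquad m_1=z(b)-\frac{z(a)}2,\qquad m_2=\frac14+\frac a2+\frac{b^2}4+\frac12\ln\frac ab .
\end{equation}
Define
\begin{align}
Z&=z(b/\beta)\ge2,\qquad N=\frac{r^2m_0+2rqm_1+q^2m_2}{Z^2},\qquad h=\frac{z(a)}2-1=\frac{(1-a)^2}{4a},\nonumber\\
c&=\frac Z2(1+N)-1-rqm_1=\frac Z2-1+\int_0^{Y(b)}rq\theta\left[\frac{z(\theta/\beta)}Z-1\right]dy .\label{cdef}
\end{align}
The parameters $a$ and $b$ are fixed by
\begin{equation}\label{cond}
N\le1,\qquad (Z-2)(1-N)=0,\qquad c=qh .
\end{equation}

A solution exists. At fixed $a$, the quantity $N=Z^{-2}\int_0^{Y(b)}(r+q\theta)^2dy$ decreases strictly with $b$. At $b=a$ we have $\sqrt N=rq(1+a)/(r+qa)<1$. This last inequality is linear in $a$, and it holds at $a=\beta$ and $a=1$ because $q+r<2$. The first two conditions thus determine a unique $b$, which is continuous in $(a,q)$ and satisfies $b<a$ whenever $a>\beta$. At $a=\beta$ we have $c=0<qh$. At $a=1$ the integrand in Eq.~(\ref{cdef}) is positive, so $c>0=qh$. Hence Eq.~(\ref{cond}) has a solution with $\beta\le b<a<1$. We fix one; uniqueness will follow in Section~\ref{sec3}.

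\paragraph{The ideal cycle}
First consider a continuum of ideal layers $0<y<Y(b)$. Layer $y$ carries Fisher information $dy$ while its clock is below a value $U(y)$, and none when the clock equals $U(y)$.

The cold isotherm lasts $t_c=1$, and we set
\[
\kappa_c(y)=\frac{r+q\theta(y)}Z,\qquad U(y)=\kappa_c(y)-r .
\]
Here $U(y)>0$, because $(r+qb)/Z=2rqb/(r+qb)\ge r$. Every clock runs from $U(y)$ down to $0$, and $\|F\|^2=N\le1$.

During the hot isotherm a parameter $\vartheta(t)$ rises from $b$ to $a$. The layers $y<Y(\vartheta(t))$ are active, with
\[
\kappa_h(y,t)=\frac{1+\theta(y)}{z(\vartheta(t))}<1 .
\]
The other layers are held at $U(y)$ with $\kappa=1$. By Eq.~(\ref{id}), $\|F\|^2=1$. An active clock reads $t-(1+\theta(y))B(t)$, where $B(t)=\int_0^tdt'/z(\vartheta(t'))$. Each layer reaches $U(y)$ exactly when it becomes inactive, provided that
\begin{equation}\label{close}
t-(1+\vartheta)B=\frac{r+q\vartheta}Z-r
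\end{equation}
at the switching times.

To achieve this, keep $\vartheta=b$ until the time $t_b$ given below, and afterwards let
\begin{gather*}
t=t_b+C\left(\frac1{1-\vartheta}-\frac1{1-b}\right),\qquad\text{where}\\
t_b=\frac{1+b}{1-b}\left(\frac{r+qb}Z-r\right),\qquad C=(1-b^2)\left(\frac{t_b}{z(b)}+\frac qZ\right).
\end{gather*}
Integration gives $B+q/Z=C/(1-\vartheta^2)$ for $t\ge t_b$. Equation~(\ref{close}) holds at $t_b$, and its two sides have the same derivative in $\vartheta$. The isotherm ends at the time $t_h$ when $\vartheta=a$. All remaining layers then arrive together.

Each clock returns to its initial value, so $\int(1-\kappa_h)dt+(r-\kappa_c)=0$, the integral being over the active time of the layer. Multiply this by $q\theta(y)$, integrate over $y$, and subtract the result from $qQ_h+Q_c$. This gives
\[
qQ_h+Q_c=q\int_0^{t_h}\!dt\int_0^{Y(\vartheta)}(\kappa_h-\theta)(1-\kappa_h)\,dy+\int_0^{Y(b)}(\kappa_c-q\theta)(r-\kappa_c)\,dy .
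\]
By Eq.~(\ref{id}), the inner integral of the first term is $z(\vartheta)-1-[z(\vartheta)-z(a)/2]=h$. The second term is $ZN-N-rqm_1=c-(Z/2-1)(1-N)=c$. Since $c=qh$, the ideal cycle has
\begin{equation}\label{ideal}
qJ_h+J_c=qh .
\end{equation}

\paragraph{Realisation}
Take $n$ layers at $y_k=k\delta$, where $\delta=Y(b)/(n+1)$, and give each the Fisher information $\delta$. At any time, $\kappa$ is nonincreasing in $y$ on the active interval. The sum of $\delta\kappa^2$ over the active layers is therefore at most the corresponding integral, hence at most $1$. The heats are Riemann sums and tend to their ideal values as $n\to\infty$.

Now stretch all times and clocks by a large factor $L$, and put $U_k=U(y_k)$. For layer $k$, use Eq.~(\ref{class}) with the density of the Lemma for $A=LU_k\delta$, dilated by $\sqrt{LU_k}$. Its Fisher information never exceeds $\delta$. It is at least $(1-\epsilon)\delta$ for $u\le(1-\epsilon)LU_k$, and at most $\epsilon\delta$ at $u=LU_k$.

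The product of these systems is an exact periodic solution of Eq.~(\ref{FP}) with $\|F\|^2\le1+\epsilon Y(b)$. The heat of layer $k$ on either isotherm is $\int\kappa I_u\,du$, which differs from its ideal value by at most $2\epsilon\delta LU_k\max\kappa$. Letting $\epsilon\to0$ and then $n\to\infty$, and dilating to restore $\|F\|\le1$, we obtain engines whose currents $J_h,J_c$ converge to those of the ideal cycle.

\section{Arbitrary potentials}\label{sec3}

An upper bound is obtained by subtracting from $\dot Q$ the rate of change of a state function, which integrates to zero over a cycle. A constant multiple of the entropy was used for this purpose in \cite{Fu2}. In our setting, Eq.~(\ref{rates}) and $\dot Q^2\le\|v\|^2$ give
\[
\dot Q-\sqrt r\,\dot S\le\Big(1-\frac{\sqrt r}T\Big)\dot Q-\frac{\sqrt r}T\dot Q^2\le\frac{(T-\sqrt r)^2}{4T\sqrt r},
\]
which proves Eq.~(\ref{old}). To get the sharp bound we use the entropy of the density smoothed on every scale.

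Consider any engine on $\mathbb R^d$; the half-line reduces to $\mathbb R$ by even reflection. Let $S_u$ and $I_u$ now refer to $p_u=g_u*p(\cdot,t)$. Define the state functions
\begin{equation}\label{Psi}
H_y=\max_{u\ge0}\,(S_u-yu),\qquad \Psi=bS+\int_b^aH_{Y(\vartheta)}\,d\vartheta .
\end{equation}
For $y>0$, the maximum is attained at a point $u(y)$ with $I_{u(y)}=\min(y,I)$. We take $u(y)=0$ when $y\ge I$.

At a fixed time, let $X$ have density $p$, and put $X_u=X+\sqrt2\,w_u$, with $w$ an independent Brownian motion. Regard $s$, $v$ and $F$ as random vectors by evaluating them at $X$; their inner products are unchanged. Let $\Pi_u$ be the conditional expectation given $\{X_{u'}:u'\ge u\}$. The $\Pi_u$ are orthogonal projections whose ranges decrease with $u$. By the Markov property and Bayes' rule,
\[
\Pi_us=-\nabla\ln p_u(X_u),\qquad \Pi_uv=\frac{g_u*(pv)}{p_u}(X_u),
\]
the first formula being the classical one of \cite{Blachman}. Since $\partial_tp_u=-\nabla\cdot[g_u*(pv)]$, it follows that
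\begin{equation}\label{proj}
I_u=\|\Pi_us\|^2,\qquad \partial_tS_u=\langle\Pi_us,\Pi_uv\rangle=\langle\Pi_us,v\rangle .
\end{equation}

In particular, $|\partial_tS_u|\le\|s\|\|v\|$ for all $u$. Thus $H_y$ is Lipschitz in time, uniformly in $y$. Fix a time at which both $H_y$ and $p$ are differentiable, and freeze $u=u(y)$ at its value there. The nonnegative function $H_y-S_u+yu$ of time vanishes at that instant, so its derivative vanishes too. Hence, for almost all times,
\[
\dot H_y=\langle e_y,v\rangle,\qquad e_y:=\Pi_{u(y)}s .
\]
Because the projections are nested,
\[
\langle e_y,e_{y'}\rangle=\min(y,y',I).
\]
The vectors $e_y$ therefore have the same inner products as the indicator functions of the intervals $(0,y)$ in $L^2(0,I)$. The vector $s=e_I$ corresponds to the constant function $1$. Since $\theta(y)=b+\int_b^a{\bf 1}[y<Y(\vartheta)]\,d\vartheta$, the vector $\psi=bs+\int_b^ae_{Y(\vartheta)}\,d\vartheta$ corresponds to $\theta$. We conclude that
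\begin{equation}\label{gram}
\dot\Psi=\langle\psi,v\rangle,\qquad \langle\psi,s\rangle=\int_0^I\theta\,dy,\qquad \|\psi\|^2=\int_0^I\theta^2dy .
\end{equation}

For any vectors $f_1,f_2$, any $\zeta\ge2$ and $\|F\|\le1$,
\begin{equation}\label{square}
\langle F-f_1,f_2-F\rangle\le\frac\zeta2-1+\frac{\|f_1+f_2\|^2}{2\zeta}-\langle f_1,f_2\rangle .
\end{equation}
Indeed, the right side exceeds the left by $(\zeta/2-1)(1-\|F\|^2)+(\zeta/2)\|F-(f_1+f_2)/\zeta\|^2$.

In contact with the hot bath, $\dot Q-\dot\Psi=\langle F-\psi,s-F\rangle$. Apply Eq.~(\ref{square}) with $\zeta=z(\vartheta)$, where $\vartheta=\theta(I)$. By Eq.~(\ref{gram}),
\begin{equation}\label{hot}
\dot Q-\dot\Psi\le\frac{z(\vartheta)}2-1+\int_0^I\left[\frac{(1+\theta)^2}{2z(\vartheta)}-\theta\right]dy=h .
\end{equation}
For the equality, note that the integrand vanishes wherever $\theta(y)=\vartheta$. The upper limit can thus be replaced by $Y(\vartheta)$, and Eq.~(\ref{id}) applies.

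In contact with the cold bath, $\dot Q-q\dot\Psi=\langle F-q\psi,rs-F\rangle$. Taking $\zeta=Z$ gives
\begin{equation}\label{cold}
\dot Q-q\dot\Psi\le\frac Z2-1+\int_0^Irq\theta\left[\frac{z(\theta/\beta)}Z-1\right]dy\le c ,
\end{equation}
because the integrand is positive for $y<Y(b)$ and zero beyond.

Multiply Eq.~(\ref{hot}) by $q$ and integrate both inequalities over a period. The state function drops out, leaving $qQ_h+Q_c\le qht_h+ct_c$. Together with Section~\ref{sec2}, this proves the main result.

\begin{theorem}
Let $0<r<1$ and $r<q<2-r$, and let $(a,b)$ solve Eq.~(\ref{cond}). Every engine, in any dimension, satisfies
\begin{equation}\label{thm}
qJ_h+J_c\le\Phi(q):=q\,\frac{(1-a)^2}{4a}.
\end{equation}
The value $\Phi(q)$ is the supremum of the left side over all engines and dimensions. It is approached by engines with one hot and one cold isotherm.
\end{theorem}

Every solution of Eq.~(\ref{cond}) yields this same supremum, and $h$ is strictly monotone in $a$. The solution is therefore unique. By uniqueness and compactness, it depends continuously on $q$.

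\section{Maximum power and efficiency}\label{sec4}

\paragraph{The power--efficiency front}
The ideal cycle with weight $q$ obeys Eq.~(\ref{thm}) for all weights, with equality at $q$. Its current $J_h$ is thus a subgradient of the convex function $\Phi$. This current is continuous in $q$, so it equals $\Phi'(q)$. The ideal cycles trace the curve
\begin{equation}\label{front}
P(q)=\Phi(q)+(1-q)\Phi'(q),\qquad \eta(q)=P(q)/\Phi'(q),\qquad r<q\le1 .
\end{equation}
For an engine with $J_h>0$ and $\eta>1-q$, Eq.~(\ref{thm}) reads $P\le\eta\,\Phi(q)/(\eta-1+q)$. Hence no engine with efficiency at least $\eta(q)$ has power above $P(q)$. Since $1-q<\eta(q)\le\eta_C$, the continuous curve (\ref{front}) covers all efficiencies in $[\eta(1),\eta_C)$.

The maximum power is $P_{\max}=\Phi(1)$. Applying Eq.~(\ref{thm}) on both sides of $q=1$ shows that $J_h\to\Phi'(1)$ along every sequence of engines with $P\to P_{\max}$. Thus $\eta_{\rm EMP}=\eta(1)$ is well defined.

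\paragraph{Moderate temperature ratios}
Set $q=1$ and try $b=r$, so that $Z=2$. Then $4c=\int_0^{Y(r)}(\theta-r)^2dy$, and by Eq.~(\ref{mom}) the condition $c=h$ becomes Eq.~(\ref{main}). Moreover, $N=c+rm_1=(1-r)h+(1+r^2)/2$. Equation~(\ref{main}) therefore gives $P_{\max}$ exactly when its root has $h\le(1+r)/2$.

This condition holds for all $r\ge1/400$. At $a=2-\sqrt3$ the left side of Eq.~(\ref{main}) equals $2$. The right side equals $4c$, decreases with $r$ for $r<a$, and is below $1.98$ at $r=1/400$. So the root exceeds $2-\sqrt3$, and $h<1/2$. At $T_h/T_c=400$, for example, $P_{\max}<M/2$, while Eq.~(\ref{old}) allows $4.5M$ and the upper bound of \cite{Fu} allows almost $50M$.\footnote{The arXiv version of \cite{Fu} also states the lower estimate $M(1-r)^2/[8r(1+r)]$. It exceeds the bound (\ref{old}) for every $r<1$, so it cannot hold when Eq.~(\ref{limit}) is imposed throughout the cycle. That expression is obtained for a fast harmonic cycle with $t_h=t_c$ if the limit is imposed on the cold isotherm only.}

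In this regime the ideal cycle has
\[
t_h=\frac{(1+r)(a-r)}{2(1-a)},\qquad -Q_c=\frac18\left[a-\frac{r^2}a+(1+r^2)\ln\frac ar\right],
\]
and $\eta_{\rm EMP}=W/(W-Q_c)$ with $W=h(1+t_h)$. For small $\eta_C$, Eq.~(\ref{main}) gives $a=1-\eta_C/2-\eta_C^3/48+O(\eta_C^4)$, and so
\begin{equation}\label{small}
P_{\max}=\frac{\eta_C^2}{16}\left[1+\frac{\eta_C}2+\frac{\eta_C^2}3+O(\eta_C^3)\right],\qquad
\eta_{\rm EMP}=\frac{\eta_C}2-\frac{\eta_C^3}{96}+O(\eta_C^4).
\end{equation}
Near equilibrium, $\eta_{\rm EMP}$ thus lies just below the interval found for prescribed end states in \cite{SS,Esposito,Zhang}.

\paragraph{Engines with least irreversible work}
Consider a cycle with two isotherms. On each, put $W^{\rm irr}=\int\|v\|^2dt$ and $\ell=\int\|v\|dt$. Suppose that the hot isotherm minimises $W^{\rm irr}_h$ between its end densities. Then $\ell_h$ is their Wasserstein distance \cite{Aurell,Fu}, so $\ell_h\le\ell_c$. This covers the optimised cycles of \cite{SS,Zhang} whenever they obey Eq.~(\ref{limit}). By Eq.~(\ref{rates}), the bound $Q_h\le\ell_h$, and the Cauchy--Schwarz inequality,
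\[
Q_h+Q_c=(1-r)Q_h-rW^{\rm irr}_h-W^{\rm irr}_c\le(1-r)\ell_h-\frac{(1+\sqrt r)^2\ell_h^2}{t_h+t_c}.
\]
Maximising over $\ell_h$ yields
\begin{equation}\label{P0}
P\le P_0:=\tfrac14(1-\sqrt r)^2 .
\end{equation}

The value $P_0$ is approached by a harmonic trap in the limit of short period. In that limit Eq.~(\ref{classrates}) holds with constant $I$, and one takes
\[
I=\frac{(1+\sqrt r)^2}{4r},\qquad \kappa_h=I^{-1/2},\qquad \kappa_c=\frac{1+r}2\,\kappa_h,\qquad t_h=\sqrt r\,t_c .
\]
Equations (\ref{square})--(\ref{cold}) apply to this limiting cycle in $L^2(0,I)$, with $s=1$, $\psi=\theta$ and $F=\kappa$. The terms $\langle\psi,v\rangle$ cancel over a period because the clock returns. Equality in Eq.~(\ref{cold}) would require $I\ge Y(b)$ and $\kappa_c=(r+\theta(y))/Z$ on $(0,I)$. This is impossible for constant $\kappa_c$, since $b<a$. Therefore $P_0<P_{\max}$ for every $r<1$.

\paragraph{One particle on the half-line}
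Put $\Lambda=\ln(1/r)$. Although $P_0<1/4$, a single particle can deliver a power of order $\sqrt\Lambda$. We add ripples of many wavelengths to the exponential density used in \cite{Zhang}. The mechanism is the one that makes gradient-flow paths of quadratic functions long \cite{Gupta}.

Let $\mathsf K={\rm diag}(\nu_1,\dots,\nu_n)$ with $\nu_i=e^{i\Lambda/n}$, and let $\xi(t)\in\mathbb R^n$ be periodic and piecewise smooth. For small $\epsilon$ define
\[
p(x,\epsilon^2t)=p_0-\epsilon^2\partial_x(p_0\chi),\qquad p_0=\epsilon e^{-\epsilon x},\qquad
\chi=\sum_i\xi_i(t)\phi_i(x),
\]
where $\phi_i=\sqrt2\sin(\sqrt{\nu_i}\,x/\epsilon)$. This is a probability density with flux $p_0\partial_t\chi$, which vanishes at $x=0$. It solves Eq.~(\ref{FP}) with $V=\int_0^x(Ts-v)\,dx'$. Uniformly in $x$ and $t$,
\[
p/p_0=1+O(\epsilon),\qquad s=-\sum_i\nu_i\xi_i\phi_i+O(\epsilon),\qquad v=\sum_i\dot\xi_i\phi_i+O(\epsilon).
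\]
The $\phi_i$ become orthonormal in $L^2(p)$ as $\epsilon\to0$. In that limit $\|F\|=|T\mathsf K\xi+\dot\xi|$ and $\dot Q=-(T\mathsf K\xi+\dot\xi)\cdot\dot\xi$. The factor $\epsilon^2$ in the period and in the heats cancels in the power.

Let $\xi^0=n^{-1/2}(1,\dots,1)$ and $G(u)=|\mathsf Ke^{-u\mathsf K}\xi^0|$. As $n\to\infty$, uniformly for $0\le u\le1/\Lambda$,
\[
G(u)^2\to\frac1\Lambda\int_1^{1/r}\nu e^{-2u\nu}d\nu=\frac1{4\Lambda u^2}\int_{2u}^{2u/r}\omega e^{-\omega}d\omega .
\]
As $r\to0$, the last integral tends to $1$ uniformly for $\Lambda r\le u\le1/\Lambda$. Taking $n$ large enough for each $r$, we thus have $G(u)=[1+o(1)]/(2u\sqrt\Lambda)$ on that interval, and also $rG(0)\to0$.

On the hot isotherm take $\xi=e^{-u\mathsf K}\xi^0$, with $\dot u=1-1/G(u)$ and $u$ running from $0$ to $1/\Lambda$. Since $G(u)\ge G(1/\Lambda)\to\infty$, its duration is $O(1/\Lambda)$. Here $\|F\|=1$, and
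\[
Q_h=\int_0^{1/\Lambda}G\,du\ge[1-o(1)]\,\frac{\Lambda-2\ln\Lambda}{2\sqrt\Lambda}.
\]
On the cold isotherm return to $\xi^0$ along a straight segment, at constant speed and in unit time. Then $|\dot\xi|\le1$ and $r|\mathsf K\xi|\le rG(0)$. Both $\|F\|$ and $|Q_c|$ are therefore at most $1+o(1)$. After a dilation we obtain half-line engines with
\begin{equation}\label{half}
P\ge\big[\tfrac12-o(1)\big]\sqrt\Lambda .
\end{equation}

\paragraph{Large temperature ratios}
By Eq.~(\ref{half}), $h=P_{\max}\to\infty$ as $r\to0$. The case $b=r$ requires $h\le(1+r)/2$, so eventually $N=1$. Equation~(\ref{cdef}) then gives $h=Z-1-rm_1$. Hence $Z\to\infty$, $b\sim2Zr$ and $r/b\to0$.

From Eq.~(\ref{id}) we have $m_1\le2/b$ and $m_0\le4/b^2$. Thus $Z=h+1+o(1)$ and $Z^2=m_2+o(1)$. With $a\sim1/(4h)$, Eq.~(\ref{mom}) gives $Z^2=\Lambda/2-\ln h+O(1)$. Restoring units,
\begin{equation}\label{large}
P_{\max}=M\left[\sqrt{\tfrac12\ln(T_h/T_c)}-1+o(1)\right].
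\end{equation}
The ideal cycle has $|Q_c|\le N\le1$ and delivers work at least $h$. Therefore $\eta_{\rm EMP}\ge h/(1+h)\to1$.

\section{Conclusions and remarks}

We have obtained the optimal dimension-independent bound on the power of overdamped engines with limited mean squared force, their power--efficiency front, and explicit engines that approach both. Reducing irreversible work to its minimum is not the best strategy under this limit. Such cycles lose at every temperature ratio, and by an unbounded factor as $T_h/T_c\to\infty$. The better engines compress many degrees of freedom, or many length scales, together and release them in succession.

Two extensions follow directly. First, the bound $P\le P_{\max}$ holds for any protocol with $T_c\le T(t)\le T_h$, because $\langle F-\psi,Ts-F\rangle$ is affine in $T$. Second, if the baths have different drag coefficients and $\|F\|\le1$ is kept, the rates on each isotherm are divided by $\gamma_h$ or $\gamma_c$. The last condition in Eq.~(\ref{cond}) becomes $c/\gamma_c=qh/\gamma_h$, and this common value is $\Phi(q)$.

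The bound is sharp as a supremum over dimensions, and the potentials that approach it are intricate. The exact maximum in a fixed dimension remains open. For $d=1$, Eqs.~(\ref{half}) and (\ref{large}) determine it to within a factor $\sqrt2$ at large temperature ratio. The bound also holds under the stronger condition $|\nabla V|^2\le\gamma M$ at every point, but we have not shown that it is sharp there. As in \cite{SS,Zhang,Fu}, the efficiencies are those of the overdamped model and omit the heat carried by the kinetic energy.

\begin{thebibliography}{99}
\bibitem{Sekimoto} K.~Sekimoto. {\em Stochastic Energetics}. Springer, 2010.
\bibitem{Seifert} U.~Seifert. Stochastic thermodynamics, fluctuation theorems and molecular machines. {\em Rep. Prog. Phys.}, 75:126001, 2012.
\bibitem{CA} F.~L. Curzon and B.~Ahlborn. Efficiency of a Carnot engine at maximum power output. {\em Am. J. Phys.}, 43:22, 1975.
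\bibitem{SS} T.~Schmiedl and U.~Seifert. Efficiency at maximum power: An analytically solvable model for stochastic heat engines. {\em Europhys. Lett.}, 81:20003, 2008.
\bibitem{Esposito} M.~Esposito, R.~Kawai, K.~Lindenberg, and C.~Van den Broeck. Efficiency at maximum power of low-dissipation Carnot engines. {\em Phys. Rev. Lett.}, 105:150603, 2010.
\bibitem{Holubec} V.~Holubec. An exactly solvable model of a stochastic heat engine: optimization of power, power fluctuations and efficiency. {\em J. Stat. Mech.}, P05022, 2014.
\bibitem{Zhang} Y.~Zhang. Optimization of a class of heat engines with explicit solution. arXiv:1807.07064, 2018.
\bibitem{Aurell} E.~Aurell, C.~Mej\'{\i}a-Monasterio, and P.~Muratore-Ginanneschi. Optimal protocols and optimal transport in stochastic thermodynamics. {\em Phys. Rev. Lett.}, 106:250601, 2011.
\bibitem{Zhang2} Y.~Zhang. Optimization of stochastic thermodynamic machines. {\em J. Stat. Phys.}, 178:1336, 2020.
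\bibitem{Ye} Z.~Ye, F.~Cerisola, P.~Abiuso, J.~Anders, M.~Perarnau-Llobet, and V.~Holubec. Optimal finite-time heat engines under constrained control. arXiv:2202.12953, 2022.
\bibitem{Fu} R.~Fu, A.~Taghvaei, Y.~Chen, and T.~T. Georgiou. Maximal power output of a stochastic thermodynamic engine. {\em Automatica}, 123:109366, 2021; arXiv:2001.00979.
\bibitem{Fu2} R.~Fu, O.~Movilla Miangolarra, A.~Taghvaei, Y.~Chen, and T.~T. Georgiou. Stochastic thermodynamic engines under time-varying temperature profile. arXiv:2207.05069, 2022.
\bibitem{Shiraishi} N.~Shiraishi, K.~Saito, and H.~Tasaki. Universal trade-off relation between power and efficiency for heat engines. {\em Phys. Rev. Lett.}, 117:190601, 2016.
\bibitem{DS} A.~Dechant and S.-i. Sasa. Entropic bounds on currents in Langevin systems. {\em Phys. Rev. E}, 97:062101, 2018.
\bibitem{ZX} P.~Zhao and G.~Xu. When does a Brownian gyrator have a minimum cycle period for positive work? arXiv:2612.36089, 2026.
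\bibitem{Stam} A.~J. Stam. Some inequalities satisfied by the quantities of information of Fisher and Shannon. {\em Inf. Control}, 2:101, 1959.
\bibitem{Blachman} N.~M. Blachman. The convolution inequality for entropy powers. {\em IEEE Trans. Inf. Theory}, 11:267, 1965.
\bibitem{Merhav} N.~Merhav, D.~Guo, and S.~Shamai. Statistical physics of signal estimation in Gaussian noise: Theory and examples of phase transitions. arXiv:0812.4889, 2008.
\bibitem{Reeves} G.~Reeves and H.~Pfister. Understanding phase transitions via mutual information and MMSE. arXiv:1907.02095, 2019.
\bibitem{CT} T.~M. Cover and J.~A. Thomas. {\em Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{Gupta} C.~Gupta, S.~Balakrishnan, and A.~Ramdas. Path length bounds for gradient descent and flow. arXiv:1908.01089, 2019.
\end{thebibliography}
\end{document}
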